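\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\bt}{{\boldsymbol\theta}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the Hussain--Simmons theorem]
{A short proof of the Hausdorff measure version of Gallagher's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the zero--infinity law of Hussain and
Simmons for the Hausdorff $f$-measure of the set of inhomogeneously,
multiplicatively $\psi$-approximable points. The convergence case reduces to the
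integrability of $t^{-\sigma}$ for $\sigma<1$, with no dyadic decomposition or
counting. The divergence case, previously deduced from Bugeaud's inhomogeneous
Jarn\'ik theorem, is proved by counting the gaps of a compact set. The only results
quoted in the proof are Vitali's covering lemma and the theorems of Dirichlet and Baire.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix an integer $d\ge1$, a shift $\bt=(\theta_1,\dots,\theta_d)\in\R^d$ and a function
$\psi:\N\to[0,\infty)$. Write $\|t\|=\min_{p\in\Z}|t-p|$ and $\I=[0,1]$. Call
$\xx\in\R^d$ \emph{multiplicatively $\psi$-approximable} if there are infinitely many
$q\in\N$ with
\begin{equation}\label{eq:mult}
\|qx_1-\theta_1\|\cdots\|qx_d-\theta_d\|<\psi(q),
\end{equation}
and let $\WW^d_{\psi,\bt}$ be the set of such points. The metric theory of this set
starts with Gallagher \cite{Gallagher}.

\begin{theorem}[Gallagher 1962]
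Suppose that $\psi$ decreases to zero. Then $\WW^d_{\psi,\mathbf 0}\cap\I^d$ has
Lebesgue measure $0$ or $1$ according as $\sum_q\psi(q)\log^{d-1}q$ converges or diverges.
\end{theorem}

For Hausdorff measures of fractional dimension, Beresnevich and Velani \cite{BV15}
treated all shifts, with two conditions that differ by a power of a logarithm.

\begin{theorem}[Beresnevich--Velani 2015]\label{thm:BV}
Suppose that $\psi$ decreases to zero, $d\ge2$ and $d-1<s<d$. Then
$\HH^s(\WW^d_{\psi,\bt}\cap\I^d)$ is zero if
$\sum_q q^{d-s}\psi(q)^{s-d+1}\log^{d-2}q$ converges, and infinite if
$\sum_q q^{d-s}\psi(q)^{s-d+1}$ diverges.
\end{theorem}

Hussain and Simmons \cite{HS} found the exact criterion. They work with a
\emph{dimension function}, that is, a continuous increasing $f:(0,\infty)\to(0,\infty)$
with $f(0+)=0$, subject to two conditions:
\begin{itemize}
\item[(I)] for some $s\in(d-1,d)$ and $C\ge1$, one has $f(y)\le C(y/x)^sf(x)$ whenever
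$0<x\le y$;
\item[(II)] the function $g(r):=r^{1-d}f(r)$ is non-decreasing.
\end{itemize}

\begin{theorem}[Hussain--Simmons 2018]\label{thm:main}
Let $\psi:\N\to[0,\infty)$ and $\bt\in\R^d$ be arbitrary, and let $f$ be a dimension
function satisfying \textup{(I)} and \textup{(II)}. Put
\[
\Sigma=\sum_{q:\,\psi(q)>0}q^d\,\psi(q)^{1-d}f\Big(\frac{\psi(q)}q\Big).
\]
Then
\[
\HH^f(\WW^d_{\psi,\bt}\cap\I^d)=
\begin{cases}
0&\text{if }\Sigma<\infty,\\
\infty&\text{if }\Sigma=\infty\text{ and $\psi$ is monotonic.}
\end{cases}
\]
\end{theorem}

Taking $f(r)=r^s$ removes the logarithm from Theorem \ref{thm:BV}. The purpose of this
note is to simplify the proof of both halves of Theorem \ref{thm:main}.

For convergence, the argument of \cite{HS} covers the region $|u_1\cdots u_d|\le\psi(q)$
in the unit cube by dyadic boxes indexed by the lattice points of a simplex. It cuts each
box into cubes, counts the boxes with a given shortest side, and rearranges the resulting
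sum. The later treatment of He \cite{He25}, for systems of linear forms, also rests on a
covering estimate for the multiplicative region. Here no explicit cover is constructed.
We put a measure on the hyperplanes $qy_i-\theta_i\in\Z$ and check, by the triangle
inequality, that every solution of \eqref{eq:mult} is the centre of a cube of large measure.

For divergence, \cite{BV15} and \cite{HS} reduce to dimension one by slicing and then
quote the inhomogeneous Jarn\'ik theorem, due to Bugeaud \cite{Bugeaud}, which contains
all the difficulty of that half. It can also be derived from the inhomogeneous Khintchine
theorem and the mass transference principle \cite{BV06}, whose proof has been simplified
by Eriksson-Bique \cite{EB} and He \cite{He24}. We keep the reduction of \cite{BV15}, but
prove the one-dimensional statement directly, in less than a page. This needs no
Khintchine-type theorem, mass transference, overlap estimate or Cantor construction.

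\medskip
\noindent\textbf{Note.} Several ingredients are classical. The use of Vitali's lemma in
\S\ref{sec:conv} is the usual comparison of Hausdorff measures with upper densities
\cite[Chapter 6]{Mattila}. Bounding a Hausdorff measure from below by finding a point
that escapes a given cover goes back to Jarn\'ik \cite{Jarnik} and Baker--Schmidt
\cite{BS}. The arithmetic in Step 3 of \S\ref{sec:div} is the standard passage from
Dirichlet's theorem to inhomogeneous approximation, and plays the part of the regular
systems of \cite{BS,Bugeaud}. Closed sets with a summability condition on their gaps are
familiar from Carleson \cite{Carleson} and Besicovitch--Taylor \cite{BT}. What we have not
seen elsewhere is the measure in Lemma \ref{lem:measure}, and the combination of Baire's
theorem with a count of gaps in Lemma \ref{lem:gaps}.

\section{Proofs}

Set $f(0)=g(0)=0$. For $S\subset\R^d$ and $\eta>0$, let $\HH^f_\eta(S)$ be the infimum of
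$\sum_nf(\diam S_n)$ over countable covers of $S$ by sets $S_n$ of diameter at most
$\eta$. Then $\HH^f(S)=\lim_{\eta\to0}\HH^f_\eta(S)$. We use the maximum norm; by (I), the
choice of norm affects $\HH^f$ only by a bounded factor. Thus $B(\xx,\rho)$ is the closed
cube with centre $\xx$ and side $2\rho$. Lebesgue measure on $\R$ is written $|\cdot|$,
and the constants implied by $\ll$ depend only on $d$, $s$ and $C$.

Put $r_q=\psi(q)/q$ and $\sigma=s-d+1\in(0,1)$. In this notation
$\Sigma=\sum_q q\,g(r_q)$, and (I) reads
\begin{equation}\label{eq:g}
g(y)\le C(y/x)^\sigma g(x)\qquad(0<x\le y).
\end{equation}

We use three textbook facts.
\begin{itemize}
\item \emph{Vitali's covering lemma} \cite[Theorem 2.1]{Mattila}. A family of cubes with
bounded positive radii has a countable disjoint subfamily $\{B(\xx_n,\rho_n)\}$ such that
the cubes $B(\xx_n,5\rho_n)$ cover the union of the family.
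\item \emph{Dirichlet's theorem.} For $x\in\R$ and real $T\ge1$ there are coprime
integers $a,b$ with $1\le b\le T$ and $|bx-a|\le1/T$.
\item \emph{Baire's theorem.} If a non-empty compact set $K\subset\R$ is a countable
union of closed sets, then one of them contains $K\cap J$ for some open interval $J$
that meets $K$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}: the convergence case}\label{sec:conv}

\begin{lemma}\label{lem:measure}
For each $q\in\N$ there is a Borel measure $\nu_q$ on $\R^d$, with
$\nu_q([-1,2]^d)\ll q$, such that every solution $\xx$ of \eqref{eq:mult} satisfies
\[
f(\rho)\le C\,g(r_q)\,\nu_q(B(\xx,\rho))
\quad\text{for some }0<\rho\le\max(r_q,1/q).
\]
\end{lemma}

\begin{proof}[Proof of the convergence case, given Lemma \ref{lem:measure}]
Since $\Sigma<\infty$, condition (II) forces $r_q\to0$, so
$\eta_N:=\sup_{q\ge N}\max(r_q,1/q)\to0$. Take $N$ with $\eta_N\le1$ and let
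$\mu=\sum_{q\ge N}g(r_q)\nu_q$. By the lemma, every $\xx\in\WW^d_{\psi,\bt}\cap\I^d$ is
the centre of a cube $B\subset[-1,2]^d$ of radius $\rho\le\eta_N$ with
$f(\rho)\le C\mu(B)$. Vitali's lemma selects disjoint cubes $B_n$ among these, of radii
$\rho_n$, and gives
\[
\HH^f_{10\eta_N}(\WW^d_{\psi,\bt}\cap\I^d)\le\sum_nf(10\rho_n)\ll\sum_n\mu(B_n)
\le\mu([-1,2]^d)\ll\sum_{q\ge N}q\,g(r_q).
\]
Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:measure}]
For $1\le i\le d$ and $p\in\Z$, equip the hyperplane $\{\yy:qy_i-\theta_i=p\}$ with the
measure
\[
\prod_{j\ne i}\frac{dy_j}{\|qy_j-\theta_j\|^{\sigma}},
\]
and let $\nu_q$ be the sum of all these measures. As $\sigma<1$,
\begin{equation}\label{eq:mass}
\nu_q([-1,2]^d)\le d(3q+1)\Big(3\int_0^1\frac{dt}{\|t\|^{\sigma}}\Big)^{d-1}\ll q.
\end{equation}

Let $\xx$ satisfy \eqref{eq:mult}, and write $u_j=\|qx_j-\theta_j\|$. By symmetry we may
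assume that $u_1$ is the smallest of these numbers. Take
\[
\rho=\max(u_1,\psi(q))/q.
\]
One of the hyperplanes with $i=1$ is at distance $u_1/q\le\rho$ from $\xx$, so it meets
$B(\xx,\rho)$ in a $(d-1)$-cube of volume $(2\rho)^{d-1}$. On this $(d-1)$-cube,
\[
\prod_{j\ge2}\|qy_j-\theta_j\|\le2^{d-1}\,r_q/\rho.
\]
Indeed, this is trivial if $\rho=r_q$. Otherwise $q\rho=u_1$, so the $j$th factor is at
most $u_j+u_1\le2u_j$, while $u_2\cdots u_d<\psi(q)/u_1=r_q/\rho$. It follows that
$\nu_q(B(\xx,\rho))\ge\rho^{d-1}(\rho/r_q)^\sigma$. Since $\rho\ge r_q>0$, \eqref{eq:g}
gives
\[
f(\rho)=\rho^{d-1}g(\rho)\le C\rho^{d-1}(\rho/r_q)^\sigma g(r_q)
\le C\,g(r_q)\,\nu_q(B(\xx,\rho)).\qedhere
\]
\end{proof}

\begin{remark}
The $d-1$ logarithms in Gallagher's series come from integrating $1/t$ in $d-1$
variables. In \eqref{eq:mass} the same integrals appear with exponent $\sigma<1$, and
they converge. This is why $\Sigma$ contains no logarithm.
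\end{remark}

\subsection{Proof of Theorem \ref{thm:main}: the divergence case}\label{sec:div}

Let $\psi$ be monotonic with $\Sigma=\infty$. If $\psi$ is non-decreasing, it is
eventually at least some constant $\kappa>0$. We may then replace it by $\kappa$, because
$q\,g(\kappa/q)\ge g(\kappa)/C$ by \eqref{eq:g}. So we assume that $\psi$ is
non-increasing. Then $r_q$ is positive and decreases to zero.

\begin{lemma}\label{lem:gaps}
Let $\psi$ be non-increasing with $\Sigma=\infty$, and let $\theta\in\R$. Then
$\WW^1_{\psi,\theta}\cap\I$ has no cover by open intervals $U_n$ such that
\[
\sum_n|U_n|<1\qquad\text{and}\qquad\sum_ng(|U_n|)<\infty.
\]
\end{lemma}

\begin{proof}[Proof of the divergence case, given Lemma \ref{lem:gaps}]
Suppose that $\HH^f(\WW^d_{\psi,\bt}\cap\I^d)<M<\infty$. For every $\eta>0$ we can cover
$\WW^d_{\psi,\bt}\cap\I^d$ by open cubes of sides $\ell_n\le\eta$ with
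$\sum_nf(\ell_n)<M$. By (I), $\ell^d/f(\ell)\to0$ as $\ell\to0$, so for small $\eta$ we
also have $\sum_n\ell_n^d<1$. For $\yy\in\I^{d-1}$, let $S(\yy)$ be the set of $n$ for
which the $n$th cube meets the line $\R\times\{\yy\}$. Then
\[
\int_{\I^{d-1}}\sum_{n\in S(\yy)}\ell_n\,d\yy\le\sum_n\ell_n^d<1,
\qquad
\int_{\I^{d-1}}\sum_{n\in S(\yy)}g(\ell_n)\,d\yy\le\sum_nf(\ell_n)<\infty.
\]
Hence on some such line the cubes cut out intervals satisfying both inequalities of
Lemma \ref{lem:gaps}. These intervals cover $\WW^1_{\psi,\theta_1}\cap\I$, since
$\WW^1_{\psi,\theta_1}\times\R^{d-1}\subset\WW^d_{\psi,\bt}$. This contradicts the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gaps}]
Suppose that such a cover exists. The compact set $X=\I\setminus\bigcup_nU_n$ has
positive measure. Let $K\subset X$ be the support of Lebesgue measure restricted to $X$.
Thus $|X\setminus K|=0$, and every open interval that meets $K$ does so in positive
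measure. Call the bounded components of $\R\setminus K$ \emph{gaps}. We show that the sum
of $g(|V|)$ over all gaps $V$ is both finite and infinite.

\smallskip
\emph{Step 1: the sum is finite.} Each $U_n$ misses $K$, so it lies in a single component
of $\R\setminus K$. A gap $V$ is therefore covered, up to a null set, by the $U_n$ that it
contains. By \eqref{eq:g},
\[
g(|V|)\le\sum_{U_n\subset V}\frac{|U_n|}{|V|}\,g(|V|)\le C\sum_{U_n\subset V}g(|U_n|).
\]
Summing over the gaps gives $\sum_Vg(|V|)<\infty$.

\smallskip
\emph{Step 2: localisation.} The sets $A_q=\{x:\|qx-\theta\|<\psi(q)\}$ are open, and no
point of $K$ lies in infinitely many of them. So $K$ is the union over $N$ of the closed
sets $K\setminus\bigcup_{q\ge N}A_q$. By Baire's theorem there are an integer $N$ and an
open interval $J$ meeting $K$ such that
\begin{equation}\label{eq:baire}
K\cap J\cap A_q=\emptyset\qquad\text{for all }q\ge N.
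\end{equation}
Fix a compact set $E\subset K\cap J$ of positive measure, and write $|E|=5\varepsilon$.

\smallskip
\emph{Step 3: there are many long gaps.} Let $Q$ be a large integer, and let $m(Q)$ be the
number of gaps of length at least $r_Q$. Remove from $E$ the points $x$ with
$\|bx\|\le2/Q$ for some integer $1\le b\le\varepsilon Q$. Each $b$ removes measure at most
$4/Q$, so the remaining set $E_Q$ has $|E_Q|\ge\varepsilon$.

Let $x\in E_Q$. Dirichlet's theorem gives coprime $a,b$ with $1\le b\le Q/2$ and
$|bx-a|\le2/Q$, and necessarily $b>\varepsilon Q$. By coprimality, we can solve
$qa-pb=\lfloor b\theta\rfloor$ in integers $p,q$ with $Q-b<q\le Q$. Then $q>Q/2$ and
\[
|qx-p-\theta|\le\frac qb\,|bx-a|+\frac1b\le\frac3b .
\]
So the point $\xi=(p+\theta)/q$ is within $\delta:=6/(\varepsilon Q^2)$ of $x$.

The open interval of length $r_Q$ centred at $\xi$ lies in $A_q$, because $r_Q\le r_q$.
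Once $Q$ is large, independently of $x\in E$, this interval also lies in $J$, and
$q\ge N$. By \eqref{eq:baire} it then misses $K$. Hence $\xi$ belongs to a gap of length at
least $r_Q$, or to one of the two unbounded components of $\R\setminus K$. As $x\in K$,
that component has an endpoint in the closed segment from $\xi$ to $x$.

Thus $E_Q$ lies within distance $\delta$ of a set of at most $2m(Q)+2$ points, and so
$\varepsilon\le2\delta\,(2m(Q)+2)$. Consequently there are $c>0$ and $Q_0$ such that
\[
m(Q)\ge cQ^2\qquad\text{for all }Q\ge Q_0.
\]

\smallskip
\emph{Step 4: the sum is infinite.} For $Q=Q_0,Q_0+1,\dots$ in turn, choose
$\lfloor cQ\rfloor$ gaps of length at least $r_Q$ that have not been chosen before. This
is possible because $\sum_{q\le Q}\lfloor cq\rfloor\le cQ^2\le m(Q)$. By (II) and the
divergence of $\Sigma$,
\[
\sum_Vg(|V|)\ge\sum_{Q\ge Q_0}\lfloor cQ\rfloor\,g(r_Q)=\infty,
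\]
contradicting Step 1.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Remarks on the doubly metric case}

Hussain and Simmons also let the shift vary, and consider
\[
\WW^d_\psi=\{(\bt,\xx)\in\I^{2d}:\xx\in\WW^d_{\psi,\bt}\}.
\]
The arguments above recover their theorem on this set as well.

\begin{theorem}[Hussain--Simmons 2018]
With $\psi$, $f$ and $\Sigma$ as in Theorem \ref{thm:main}, let $F(r)=r^df(r)$. Then
$\HH^F(\WW^d_\psi)$ is zero if $\Sigma<\infty$, and infinite if $\Sigma=\infty$ and $\psi$
is monotonic.
\end{theorem}

\begin{proof}
Write $\nu_q^{\bt}$ for the measure constructed in Lemma \ref{lem:measure}, and let
$\tilde\nu_q$ be the measure $d\nu_q^{\bt}(\yy)\,d\bt$ on $\R^{2d}$. By \eqref{eq:mass},
$\tilde\nu_q([-1,2]^{2d})\ll q$. Let $(\bt,\xx)$ satisfy \eqref{eq:mult}, take $u_j$ and
$\rho$ as in the proof of that lemma, and let $\bt'\in B(\bt,\rho)$. Some hyperplane
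$qy_1-\theta_1'=p$ passes within $2\rho$ of $\xx$, and on $B(\xx,2\rho)$ we have
$\|qy_j-\theta'_j\|\le u_j+3q\rho$. The same two cases give
$\prod_{j\ge2}\|qy_j-\theta_j'\|\le4^{d-1}r_q/\rho$ there, so
$\nu_q^{\bt'}(B(\xx,2\rho))\ge\rho^{d-1}(\rho/r_q)^\sigma$. Integrating over $\bt'$ and
using \eqref{eq:g}, we get
\[
F(2\rho)\ll g(r_q)\,\tilde\nu_q\big(B((\bt,\xx),2\rho)\big).
\]
The convergence case now follows from Vitali's lemma as in \S\ref{sec:conv}.

For divergence, note that $F(r)=r^{2d-1}g(r)$. Average as in \S\ref{sec:div} over the
lines through $\I^{2d}$ parallel to the $x_1$-axis. The shift is constant along each such
line, and Lemma \ref{lem:gaps} holds for every shift, so we reach the same contradiction.
\end{proof}

\section{Final comments and open problems}

The proof of Lemma \ref{lem:gaps} uses only that $g$ is non-decreasing and that
$g(y)/y\le Cg(x)/x$ for $0<x\le y$. It therefore proves the divergence half of the
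one-dimensional Jarn\'ik theorem, for every shift and every such dimension function $g$
with $g(r)/r\to\infty$ as $r\to0$.

In the convergence case, by contrast, the inequality $s<d$ is needed for
\eqref{eq:mass}. For dimension functions such as $r^d\log(1/r)$, which violate (I), one
should expect logarithmic factors to return to the series; He \cite{He25} proves this for
homogeneous systems of linear forms. We leave open whether a suitable replacement for the
weight $\|t\|^{-\sigma}$ yields the sharp convergence criterion for every $f$ that
satisfies (II) and has $r^{-d}f(r)$ non-increasing.

\begin{thebibliography}{99}

\bibitem{BS}
A.~Baker and W.~M. Schmidt, \emph{Diophantine approximation and Hausdorff dimension},
Proc. London Math. Soc. (3) \textbf{21} (1970), 1--11.

\bibitem{BV06}
V.~Beresnevich and S.~Velani, \emph{A mass transference principle and the
Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164}
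(2006), 971--992.

\bibitem{BV15}
V.~Beresnevich and S.~Velani, \emph{A note on three problems in metric Diophantine
approximation}, Contemp. Math. \textbf{631}, Amer. Math. Soc., 2015, 211--229.

\bibitem{BT}
A.~S. Besicovitch and S.~J. Taylor, \emph{On the complementary intervals of a linear
closed set of zero Lebesgue measure}, J. London Math. Soc. \textbf{29} (1954), 449--459.

\bibitem{Bugeaud}
Y.~Bugeaud, \emph{An inhomogeneous Jarn\'ik theorem}, J. Anal. Math. \textbf{92} (2004),
327--349.

\bibitem{Carleson}
L.~Carleson, \emph{Sets of uniqueness for functions regular in the unit circle},
Acta Math. \textbf{87} (1952), 325--345.

\bibitem{EB}
S.~Eriksson-Bique, \emph{A new Hausdorff content bound for limsup sets},
arXiv:2201.13412.

\bibitem{Gallagher}
P.~Gallagher, \emph{Metric simultaneous diophantine approximation}, J. London Math. Soc.
\textbf{37} (1962), 387--390.

\bibitem{He24}
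Y.~He, \emph{A unified approach to mass transference principle and large intersection
property}, arXiv:2402.00513.

\bibitem{He25}
Y.~He, \emph{Hausdorff measure and Fourier dimensions of limsup sets arising in weighted
and multiplicative Diophantine approximation}, arXiv:2504.09411.

\bibitem{HS}
M.~Hussain and D.~Simmons, \emph{The Hausdorff measure version of Gallagher's theorem --
closing the gap and beyond}, J. Number Theory \textbf{186} (2018), 211--225;
arXiv:1612.00139.

\bibitem{Jarnik}
V.~Jarn\'ik, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z.
\textbf{33} (1931), 505--543.

\bibitem{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge
University Press, 1995.

\end{thebibliography}

\end{document}
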